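# A short proof that Haar PX-DA is at least as good as every PX-DA algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hobert and Marchev (2008) proved that the Haar PX-DA algorithm is at least as good as every PX-DA algorithm with a proper working prior, both in asymptotic variance and in operator norm. We derive their theorem from one change of variables and the conditional Jensen inequality. The Haar step conditions on the orbit of the latent variable, while a proper-prior step conditions on a random point of that orbit. The proof covers non-unimodular groups without using the modular function or a cross-section. It also orders the two middle steps themselves, which Hobert and Marchev reported being unable to do.

## 1. The theorem

Let $f(x,y)$ be a probability density on a product of σ-finite measure spaces $(\mathsf X,\mu_x)$ and $(\mathsf Y,\mu)$. Write $\pi_X=f_X\mu_x$ and $\pi=f_Y\mu$ for its marginal laws.

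Let $G$ be a measurable group acting measurably on the left of $\mathsf Y$, and let $\nu$ be a σ-finite left-invariant measure on $G$. Let $j:G\times\mathsf Y\to(0,\infty)$ be a measurable Jacobian for the action, meaning that

$$
\int_{\mathsf Y}\phi(gy)\,j(g,y)\,\mu(dy)=\int_{\mathsf Y}\phi\,d\mu
\qquad(g\in G,\ \phi\ge0\text{ measurable}).\tag{1}
$$

This includes the setting of Hobert and Marchev [5], where the spaces are locally compact separable metric spaces and $\nu$ is left Haar measure. They state (1) for integrable $\phi$, and monotone convergence gives the form above.

Let $r$ be a probability measure on $G$, called the *working prior*. For $\rho\in\{\nu,r\}$ put

$$
m_\rho(y)=\int_G f_Y(gy)j(g,y)\,\rho(dg),\qquad D_\rho=\{y:0<m_\rho(y)<\infty\}.
$$

Define a Markov kernel $K_\rho$ by

$$
K_\rho u(y)=\frac1{m_\rho(y)}\int_G u(gy)f_Y(gy)j(g,y)\,\rho(dg)\qquad(y\in D_\rho),
$$

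and by $K_\rho(y,\cdot)=\pi$ for $y\notin D_\rho$. The *Haar step* and the *PX step* are

$$
Q=K_\nu,\qquad Q_ru(y)=\int_G(K_ru)(g^{-1}y)\,r(dg).
$$

These agree with the kernels $Q$ and $Q_r$ of [5, Section 4] whenever the latter are defined.

For a Markov kernel $R$ on $\mathsf Y$, let $P_R$ be the kernel on $\mathsf X$ that moves from $x$ to $x'$ by drawing

$$
y\sim f_{Y|X}(\cdot\mid x),\qquad y'\sim R(y,\cdot),\qquad x'\sim f_{X|Y}(\cdot\mid y').
$$

The three algorithms are data augmentation (DA), $P=P_I$; PX-DA, $P_r=P_{Q_r}$; and Haar PX-DA, $P_{\rm H}=P_Q$. The last is written $P^*$ in [5].

For any of these three kernels $T$, let $\|T\|$ be its operator norm on the mean-zero space $L^2_0(\pi_X)$. The asymptotic variance of $h\in L^2(\pi_X)$ is

$$
v(h,T)=\lim_{n\to\infty}\frac1n\operatorname{Var}\sum_{i=0}^{n-1}h(X_i)\in[0,\infty],
$$

where $(X_i)$ is the stationary chain with kernel $T$. (Remark 1 relates this to the central limit theorem.) For self-adjoint operators, $S\le T$ means that $\langle u,Su\rangle\le\langle u,Tu\rangle$ for all $u$.

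**Theorem.** *Assume that $\pi(D_\nu)=1$, and let $r$ be any probability measure on $G$.*

**(a)** *The operators $Q$ and $Q_r$ are self-adjoint on $L^2(\pi)$, and $0\le Q\le Q_r\le I$.*

**(b)** *The operators $P_{\rm H}$, $P_r$ and $P$ are self-adjoint on $L^2(\pi_X)$, and $0\le P_{\rm H}\le P_r\le P\le I$.*

**(c)** *We have $\|P_{\rm H}\|\le\|P_r\|\le\|P\|$, and*

$$
v(h,P_{\rm H})\le v(h,P_r)\le v(h,P)\qquad\text{for every }h\in L^2(\pi_X).
$$

Part (c) contains the main theorem of [5] (Theorem 4), together with the comparison of PX-DA with DA in its Proposition 5.

## 2. Previous work and what is new

PX-DA, or marginal augmentation, is due to Liu and Wu [10] and Meng and van Dyk [11]. Liu and Wu proved $\|P_{\rm H}\|\le\|P_r\|$ for unimodular groups and Euclidean spaces. They assumed a cross-section and a diffeomorphism that splits a point into its orbit and its position within the orbit. The idea of reducing to orbits is theirs. The comparison of DA chains through conditional expectations goes back to Liu, Wong and Kong [9].

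Hobert and Marchev [5] removed the geometric assumptions and added the variance ordering. They note that the most direct route would be to prove $Q\le Q_r$, and say that they could not establish it. Their proof instead has these parts:

- They write $P_r$ as a DA chain and build a second Haar kernel for that chain.
- They prove that Haar kernels are reversible and idempotent.
- They identify the resulting chain with $P_{\rm H}$, through ten equalities involving up to fourfold integrals.
- They show that this chain is again a DA chain and apply a general comparison theorem.

The calculations use three identities for the modular function. The case of nonempty exceptional sets is left to the reader.

Hobert and Rosenthal [6] generalized the passage from quadratic forms to operator norms. Choi and Hobert [2] extended the Haar PX-DA results by giving conditions under which one DA chain is obtained from another by inserting a middle step.

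The closest result to our argument is Khare and Hobert [7, Lemma 2]. For relatively invariant $\mu$, they identify $Q$ as the projection onto invariant functions, and they use this to compare Haar PX-DA with DA. Their proof takes reversibility and idempotence from [5] and adds a further modular-function calculation. For the projection property on finite spaces, see also Choi, Lim and Wang [3].

**What is new.** To my knowledge, the following are new.

1. *A direct identification of $Q$.* We look at the adjoint of $Q$, whose values are invariant functions by left invariance alone. The single line (3) below then replaces the reversibility and idempotence calculations of [5] and the range calculation of [7].
2. *The inequality $Q\le Q_r$.* It follows from an inclusion of σ-fields. It makes the second Haar kernel unnecessary, along with the representation of one algorithm as a modification of the other.

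The proof also needs fewer hypotheses. It uses no topology, no condition on $r$, and only property (1) of the three properties of $j$ assumed in [5]. Exceptional sets are included. Section 3 uses no result from the papers above.

## 3. Proof

Fix $\rho\in\{\nu,r\}$ and measurable $u,w\ge0$ on $\mathsf Y$. Apply (1) to $\phi(y)=w(g^{-1}y)u(y)f_Y(y)$ and integrate over $g$. Tonelli's theorem gives

$$
\int_{\mathsf Y}w(y)\left[\int_Gu(gy)f_Y(gy)j(g,y)\,\rho(dg)\right]\mu(dy)
=\int_{\mathsf Y}u(y)\left[\int_Gw(g^{-1}y)\,\rho(dg)\right]\pi(dy).\tag{2}
$$

We use (2) once with $\rho=\nu$ and once with $\rho=r$. In Steps 1 and 2, the functions $u$ and $k$ are bounded, measurable and nonnegative.

### Step 1. The Haar step conditions on the orbit

Let $\mathcal I$ be the σ-field of measurable sets $B\subseteq\mathsf Y$ with $gB=B$ for every $g$. A measurable function is $\mathcal I$-measurable exactly when it is constant on each orbit.

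In (2), take $\rho=\nu$, and let $w=kf_Y/m_\nu$ on $D_\nu$ and $w=0$ elsewhere. Since $\pi(D_\nu)=1$, we obtain, for every $u$,

$$
\int k\,Qu\,d\pi=\int u\,s\,d\pi,\qquad\text{where}\quad s(y)=\int_Gw(g^{-1}y)\,\nu(dg).
$$

For $a\in G$, the substitution $g\mapsto ag$ gives $s(ay)=s(y)$. Thus $s$ is $\mathcal I$-measurable.

Let $\bar u$ be a bounded, nonnegative, $\mathcal I$-measurable version of $E_\pi[u\mid\mathcal I]$. It is constant on orbits, so $Q\bar u=\bar u$ on $D_\nu$. Therefore

$$
\int k\,Qu\,d\pi=\int u\,s\,d\pi=\int\bar u\,s\,d\pi=\int k\,Q\bar u\,d\pi=\int k\,\bar u\,d\pi.\tag{3}
$$

As $k$ is arbitrary,

$$
Qu=E_\pi[u\mid\mathcal I]\qquad\pi\text{-a.e.}\tag{4}
$$

### Step 2. The PX step conditions on a point of the orbit

Let $Y\sim\pi$ and $\Gamma\sim r$ be independent, and put $Z=\Gamma^{-1}Y$. For $\rho=r$, the right side of (2) is $E[u(Y)w(Z)]$.

Taking $u=1$ shows that $Z$ has density $m_r$, so $m_r<\infty$ $\mu$-a.e. The bracket on the left of (2) vanishes where $m_r=0$, so it equals $m_rK_ru$ $\mu$-a.e. Hence (2) says that

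$$
E[w(Z)\,K_ru(Z)]=E[w(Z)\,u(Y)]\qquad\text{for all }w\ge0.
$$

In other words, $K_ru(Z)=E[u(Y)\mid Z]$. By the definition of $Q_r$,

$$
\langle k,Q_ru\rangle=E[k(Y)\,K_ru(Z)]
=E\big[\,E[k(Y)\mid Z]\;E[u(Y)\mid Z]\,\big].\tag{5}
$$

### Step 3. A point determines its orbit

By (4), and by (5) with $k=1$, both kernels preserve $\pi$. They are therefore contractions on $L^2(\pi)$, and (4) and (5) extend to $L^2(\pi)$ by linearity and density. In particular, both operators are self-adjoint.

For $B\in\mathcal I$ we have $\{Y\in B\}=\{Z\in B\}$. Hence

$$
\mathcal O:=Y^{-1}(\mathcal I)\subseteq\sigma(Z).
$$

The conditional Jensen inequality now gives, for every $u\in L^2(\pi)$,

$$
0\le
\underbrace{E\big[E[u(Y)\mid\mathcal O]^2\big]}_{\langle u,Qu\rangle}
\le
\underbrace{E\big[E[u(Y)\mid Z]^2\big]}_{\langle u,Q_ru\rangle}
\le E[u(Y)^2].
$$

This proves (a).

### Step 4. The standard consequences

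The rest is standard (see [6, 12, 13]) and does not involve the group. We include it for completeness.

Let $Ah(y)=\int h(x)f_{X|Y}(x\mid y)\,\mu_x(dx)$. This is a contraction from $L^2(\pi_X)$ to $L^2(\pi)$, with adjoint $A^*u(x)=\int u(y)f_{Y|X}(y\mid x)\,\mu(dy)$. By definition, $P_R=A^*RA$. So (a) implies (b).

Let $T$ be one of $P_{\rm H},P_r,P$. It is self-adjoint and fixes constants, so it preserves $L^2_0(\pi_X)$. Since $T\ge0$,

$$
\|T\|=\sup\{\langle\phi,T\phi\rangle:\phi\in L_0^2(\pi_X),\ \|\phi\|\le1\}.\tag{6}
$$

For the variance we may assume $h\in L^2_0(\pi_X)$. The autocovariances $c_i=\langle h,T^ih\rangle$ are nonnegative, and

$$
\frac1n\operatorname{Var}\sum_{i=0}^{n-1}h(X_i)=c_0+2\sum_{i=1}^{n-1}\Big(1-\frac in\Big)c_i.
$$

By monotone convergence, $v(h,T)$ exists in $[0,\infty]$, and

$$
\begin{aligned}
\frac{v(h,T)+\|h\|^2}{2}
&=\sum_{i\ge0}c_i
=\sup_{0<\lambda<1}\langle h,(I-\lambda T)^{-1}h\rangle\\
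&=\sup_{0<\lambda<1}\ \sup_{\phi\in L^2_0(\pi_X)}
\big\{2\langle h,\phi\rangle-\|\phi\|^2+\lambda\langle\phi,T\phi\rangle\big\}.
\end{aligned}\tag{7}
$$

The last equality comes from completing the square, with maximizer $\phi=(I-\lambda T)^{-1}h$. The right sides of (6) and (7) are nondecreasing in $T$, so (b) implies (c). ∎

## 4. Remarks

**1. The definition of asymptotic variance.** Hobert and Marchev assume Harris ergodicity and describe $v(h,T)$ as the variance in the $\sqrt n$ central limit theorem (CLT), with value $\infty$ if the CLT fails. They deduce their efficiency ordering from $P_{\rm H}\le P_r$ by quoting Mira and Geyer [12], and part (b) gives it in the same way.

The two descriptions of $v$ also agree, for a stationary ergodic reversible chain and nonconstant $h\in L^2$. If the variance limit is finite, the CLT holds with that variance (Kipnis and Varadhan [8]). Conversely, a $\sqrt n$-CLT forces the variance limit to be finite (Brown, Rosenthal and Zhou [1], resolving problems posed in [4]).

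**2. The size of the improvement.** Take $(X,Y)\sim f$ independent of $\Gamma$. Applying (4) and (5) to $u=Ah$ gives

$$
\langle h,P_{\rm H}h\rangle=E\big[E[h(X)\mid\mathcal O]^2\big],\qquad
\langle h,P_rh\rangle=E\big[E[h(X)\mid Z]^2\big].
$$

Since $\mathcal O\subseteq\sigma(Z)$, Pythagoras' theorem yields

$$
\langle h,(P_r-P_{\rm H})h\rangle
=E\Big[\big(E[h(X)\mid Z]-E[h(X)\mid\mathcal O]\big)^2\Big].
$$

Thus $P_r=P_{\rm H}$ as operators exactly when $X$ and $Z$ are conditionally independent given $\mathcal O$.

**3. The hypotheses on $j$.** Besides (1), the paper [5] assumes a cocycle identity and the relation $j(g^{-1},y)=1/j(g,y)$. Ordinary Jacobians need not satisfy this relation. For example, let the multiplicative group $(0,\infty)$ act on $(1,\infty)$ by $y\mapsto y^g$, with $\mu$ Lebesgue measure. Then $j(g,y)=gy^{g-1}$, and

$$
j(g,y)\,j(g^{-1},y)=y^{g+1/g-2}\ne1\qquad(g\ne1).
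$$

With $\nu(dg)=dg/g$ we have $m_\nu(y)=1/(y\log y)$ for every $f_Y$, so the theorem above applies directly.
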